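\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PU}{PU}
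\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Locally homogeneous manifolds of positive curvature]{The classification of locally homogeneous manifolds of positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the locally homogeneous Riemannian manifolds of positive sectional curvature. For complete manifolds, we solve the space form problem for the Wallach, Berger and Aloff--Wallach spaces and obtain the full list of fundamental groups. Without completeness, the only further local models are the Aloff--Wallach spaces of irrational slope.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the local models, the quotients and the fundamental groups of positively curved manifolds whose geometry is the same at all points. A Riemannian manifold is called \textbf{locally homogeneous} if any point can be carried to any other by a locally defined isometry. Our manifolds are connected, of dimension at least two, and curvature always means sectional curvature.

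The simply connected \emph{homogeneous} manifolds of positive curvature were found by Berger \cite{Berger}, Wallach \cite{Wallach}, Aloff and Wallach \cite{AW} and B\'erard-Bergery \cite{BB}. Besides spheres and projective spaces, there are three flag manifolds $F^6$, $F^{12}$, $F^{24}$, the Berger spaces $B^7$ and $B^{13}$, and the Aloff--Wallach spaces $W_{k,l}$. Wilking and Ziller \cite{WZ} gave a new proof of this classification and also described the homogeneous quotients. They point out that for locally homogeneous quotients several fundamental groups have been exhibited, but that a classification is open. This is the question that we answer here:

\begin{problem}[Classification Problem]
\label{prob:main}
Which manifolds carry a locally homogeneous metric of positive curvature, and what are the fundamental groups of the complete ones?
\end{problem}

A locally homogeneous manifold can fail to be homogeneous for two unrelated reasons. Its Killing fields may not integrate to a group action on any manifold, or they may do so only after passing to a cover. Accordingly, we make the problem precise by splitting it in two:

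\begin{description}
\item[Local Problem] What are the possible germs, and which of them belong to a complete manifold?
\item[Space Form Problem] Which finite groups act freely by isometries on a simply connected homogeneous space of positive curvature?
\end{description}

For the round sphere, the second question is the Clifford--Klein problem, whose solution can be found in \cite{Wolf}. The following well-known example shows that the other spaces behave differently.

\begin{example}
\label{ex:intro}
The space $W_{1,1}$ consists of the orthonormal pairs $(v,w)$ in $\Cc^3$, up to a common phase. The group $\PU(2)=\SO(3)$ acts freely on it, by changing the basis of the plane spanned by $v$ and $w$. In this way Shankar \cite{Shankar:Chern} obtained positively curved manifolds with fundamental group $\Zz_2^2$, answering a question of Chern. The group $\PU(3)$ acts as well, and an element has a fixed point exactly when it has a repeated eigenvalue. This leads to a free action of $\Zz_3^2$ (see Grove and Shankar \cite{GS} and Bazaikin \cite{Bazaikin}). Neither group can act freely on a sphere.
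\end{example}

We begin with the local problem. Kowalski \cite{Kowalski} found locally homogeneous metrics which are not locally isometric to any homogeneous space, and Spiro \cite{Spiro} showed that this cannot happen when the Ricci curvature is non-positive. In positive curvature it happens in just one way. By an \textbf{irrational Aloff--Wallach space} we mean a local quotient of $\SU(3)$ by a non-closed one-parameter subgroup, with an invariant metric.

\begin{theorem}
\label{thm:local}
A locally homogeneous manifold of positive curvature is locally isometric either to a compact homogeneous space or to an irrational Aloff--Wallach space, and not to both. Every non-closed one-parameter subgroup of $\SU(3)$ occurs.
\end{theorem}

Our main result is the solution of the space form problem:

\begin{theorem}
\label{thm:global}
Let $M$ be a complete locally homogeneous manifold of positive curvature, with universal cover $X$. If $X$ is diffeomorphic to a compact rank one symmetric space, then $M$ is diffeomorphic to a locally symmetric space of rank one. Otherwise $M=X/\Gamma$, where:
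\begin{enumerate}
\item[(i)] $X$ is a flag manifold and $\Gamma$ is trivial or exchanges two members of the flag; or
\item[(ii)] $X=B^{13}$ and $\Gamma$ is one of the cyclic groups of Theorem \ref{thm:B13}; or
\item[(iii)] $X=B^7$ and $\Gamma$ belongs to one of the four families of Theorem \ref{thm:B7}; or
\item[(iv)] $X=W_{k,l}$ and $\Gamma$ belongs to one of the twelve families of Theorem \ref{thm:AW}.
\end{enumerate}
Conversely, all these manifolds carry locally homogeneous metrics of positive curvature.
\end{theorem}

If we forget the actions and keep only the groups, the answer becomes much shorter. Let us write
\[
\Lambda(n,m,r):=\gen{x,y\mid x^n=y^m=1,\ yxy^{-1}=x^r}.
\]

\begin{theorem}
\label{thm:groups}
A group is the fundamental group of a complete locally homogeneous manifold of positive curvature if and only if it is a spherical space form group or one of the following:
\begin{enumerate}
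\item[(a)] $\Lambda(n,m,-1)$, with $m$ even and $\gcd(n,m)=1$;
\item[(b)] $\Lambda(n,m,r)$, with $n\mid r^2+r+1$, $3\mid m$ and $\gcd(n,m/3)=1$;
\item[(c)] $\Lambda(n,m,r)$, with $n\mid r^2-r+1$, $6\mid m$ and $\gcd(n,m/3)=1$;
\item[(d)] $\Zz_3^2\rtimes\Zz_m$, with $3\nmid m$, where no involution of $\Zz_m$ acts as $-1$;
\item[(e)] $\Zz_2^2\rtimes\Zz_m$, with $m$ odd, $9\mid m$ and non-trivial action;
\item[(f)] $L\times R$, where $R$ is a non-cyclic finite subgroup of $\SO(3)$, $L$ is cyclic or of type {\rm(b)} with $m=3$, and $\gcd(|L|,|R|)=1$.
\end{enumerate}
All the groups {\rm(a)--(f)} act freely and isometrically on $W_{1,1}$, for one and the same positively curved metric.
\end{theorem}

The examples of \cite{Shankar:Chern,GS,Bazaikin} raised the question of whether $\Zz_p^2$ can act freely on a positively curved manifold for a prime $p>3$ (see \cite{Ziller}). For locally homogeneous metrics we obtain:

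\begin{corol}
\label{cor:chern}
Let $M$ and $X$ be as in Theorem \ref{thm:global}.
\begin{enumerate}
\item[(i)] If $\pi_1(M)$ contains $\Zz_p^2$, with $p$ prime, then either $p=2$ and $X=W_{1,1}$, or $p=3$ and $X=W_{k,l}$ with $k\equiv l \pmod 3$.
\item[(ii)] If $X$ is not a sphere, then $\pi_1(M)$ has a cyclic subgroup of index at most $12$, and this bound is sharp.
\end{enumerate}
\end{corol}

The closest earlier results are the constructions of free actions in \cite{Shankar:Chern,GS,Bazaikin,GSZ}, and the restrictions on free actions on Bazaikin spaces in \cite{KS}. Several of our families contain examples from these papers; what we add is a complete list. Our starting point is Shankar's computation of the isometry groups \cite{Shankar:Iso}. We do not decide when two quotients in the list are diffeomorphic to each other. Nor do we itemize, for spheres and projective spaces, which non-symmetric homogeneous metrics descend to a given quotient.

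Section \ref{sec:models} collects what we need about the homogeneous spaces, and Section \ref{sec:local} solves the local problem. The space form problem occupies Sections \ref{sec:free} to \ref{sec:AW}. In Section \ref{sec:global} we put the cases together, and we close with an example.

\section{The homogeneous models}
\label{sec:models}

In this section we recall the two classification results on which the paper rests, and we describe a group which contains the isometries of all the invariant metrics at once.

\subsection{The simply connected spaces}

\begin{theorem}[\cite{Berger,Wallach,AW,BB}, see also \cite{WZ}]
\label{thm:list}
A simply connected homogeneous manifold of positive curvature is either diffeomorphic to a compact rank one symmetric space, or isometric to one of the following spaces $G/H$, with a $G$-invariant metric:
\begin{gather*}
F^6=\SU(3)/T^2,\qquad F^{12}=\Sp(3)/\Sp(1)^3,\qquad F^{24}=\mathrm F_4/\mathrm{Spin}(8),\\
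B^7=\SO(5)/\SO(3),\qquad B^{13}=\SU(5)/\Sp(2)\cdot S^1,\\
W_{k,l}=\SU(3)/\{\diag(z^k,z^l,z^{-k-l}):z\in S^1\},\qquad k\ge l\ge1,\quad \gcd(k,l)=1.
\end{gather*}
\end{theorem}

Here $\SO(3)$ acts irreducibly on $\Rr^5$, and $\Sp(2)\cdot S^1$ consists of the matrices $\diag(zA,z^{-4})$ with $A\in\Sp(2)\subset\SU(4)$. We will call the displayed spaces \textbf{exceptional}. Note that $F^6$ is the only space in the theorem whose second Betti number exceeds one.

\begin{theorem}[\cite{Shankar:Iso}]
\label{thm:iso}
Let $X$ be as in Theorem \ref{thm:list}. If $X$ is not exceptional, its isometry group preserves a rank one symmetric metric on $X$. If $X=G/H$ is exceptional, every isometry normalizes the group of transformations induced by $G$.
\end{theorem}

\subsection{Symmetries of the exceptional spaces}
\label{subsec:normalizer}

For an exceptional space $X=G/H$, let $\N(X)$ be the group of diffeomorphisms which normalize the action of $G$. Its elements are the maps $xH\mapsto g\alpha(x)H$, where $g\in G$ and $\alpha$ is an automorphism of $G$ preserving $H$. Among our groups only $\SU(3)$ and $\SU(5)$ have an outer automorphism. It is represented by complex conjugation, which preserves $H$. Hence $\N(X)$ is generated by $G$, by the right translations by $N_G(H)/H$ and, in the unitary cases, by
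\[ c_0(xH):=\bar xH. \]
The group $N_G(H)/H$ is $S_3$ for the flag manifolds, is trivial for the Berger spaces, is $\SO(3)$ for $W_{1,1}$, and is $S^1$ for the other $W_{k,l}$.

The classical metrics of positive curvature are the normal homogeneous metrics on $B^7$ and $B^{13}$, and, on the other spaces, those obtained from a normal homogeneous metric by shrinking the fibers of the projection onto a projective plane (see \cite{Ziller}). In odd dimensions they are invariant under all of $\N(X)$. On a flag manifold they are invariant under one transposition in $S_3$.

\section{Local classification}
\label{sec:local}

We now prove Theorem \ref{thm:local}. The idea is that a germ which does not globalize must have a non-discrete group of periods, and that positive curvature leaves room for such a group only over $F^6$.

\subsection{Infinitesimal data and periods}

Let $M$ be locally homogeneous, let $\gg$ be the Lie algebra of germs of Killing fields at $p\in M$, and let $\hh$ be the subalgebra of those which vanish at $p$. We use the following standard facts (see \cite{Tricerri,Spiro}). Evaluation at $p$ identifies $\gg/\hh$ with $T_pM$, the subalgebra $\hh$ contains no non-zero ideal of $\gg$, and the norm $|Y_p|^2+|(\nabla Y)_p|^2$ on $\gg$ is $\ad\hh$-invariant. Moreover, if $G$ is the simply connected group integrating $\gg$ and $H$ is the connected subgroup integrating $\hh$, then $M$ is locally isometric to the local quotient of $G$ by $H$, with an invariant metric. The last statement holds also for any subalgebra of $\gg$ which surjects onto $T_pM$.

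Let $\bar H$ be the closure of $H$ and $\bar\hh$ its Lie algebra. Recall that $[\bar\hh,\bar\hh]\subset\hh$.

\begin{lemma}
\label{lem:periods}
If $H$ is not closed, then $G/\bar H$ is simply connected and $b_2(G/\bar H)\ge2$.
\end{lemma}

\begin{proof}
Since $\bar H$ is connected and $\pi_1(G)=\pi_2(G)=0$, the space $G/\bar H$ is simply connected and $H_2(G/\bar H;\Zz)\cong\pi_1(\bar H)$. A non-zero linear form on $\bar\hh/\hh$ is a Lie algebra homomorphism $\bar\hh\to\Rr$. It integrates to a homomorphism defined on the universal cover of $\bar H$. Let $\Pi\subset\Rr$ be the image of $\pi_1(\bar H)$. If $b_2(G/\bar H)\le1$, then $\Pi$ is cyclic, hence discrete. We then get a non-trivial continuous homomorphism $\bar H\to\Rr/\Pi$ which vanishes on the dense subgroup $H$, and this is absurd.
\end{proof}

\begin{remark}
This is an elementary instance of the monodromy obstruction to the integrability of Lie algebroids \cite{CF}.
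\end{remark}

\subsection{Solution of the local problem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume that $M$ has positive curvature. If $H$ is closed, then $M$ is locally isometric to $G/H$, which is compact by Myers' theorem. So assume that $H$ is not closed.

By continuity, $\Ad(\bar H)$ preserves $\hh$ and the inner products on $\gg$ and on $\gg/\hh$. Hence $G/\bar H$ has an invariant metric for which the locally defined projection from $M$ is a Riemannian submersion. By O'Neill's formula this metric has positive curvature. Lemma \ref{lem:periods} and Theorem \ref{thm:list} now give $G/\bar H=F^6$.

The identity component of $\N(F^6)$ is $\PU(3)$, and its proper Lie subgroups have dimension less than six. So there is an ideal $\nn\subset\bar\hh$ with $\gg/\nn=\su(3)$. The ideal $[\nn,\nn]$ is contained in $\hh$, hence vanishes. For $Y\in\nn$ the operator $\ad Y$ is then both nilpotent and skew-symmetric, so $\nn$ is central and $\gg=\su(3)\oplus\nn$.

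We claim that $\su(3)+\hh=\gg$. Otherwise a non-zero linear form on $\gg$ vanishes on $[\gg,\gg]+\hh$, and it defines near $p$ a non-zero invariant closed $1$-form $df$. The functions $|df|$ and $\Delta f$ are constant, so Bochner's formula gives
\[ 0=|\nabla df|^2+\mathrm{Ric}(\nabla f,\nabla f)>0, \]
and the claim follows. Thus $\su(3)$ is itself transitive, and its isotropy algebra lies in a Cartan subalgebra, because it fixes a point of $F^6$. Either this isotropy algebra generates a closed subgroup of $\SU(3)$, or it is a line generating a non-closed one. This gives the two alternatives in the theorem.

Now let $\xi=i\diag(\xi_1,\xi_2,\xi_3)\in\su(3)$ generate a non-closed subgroup. Suppose that the corresponding local quotient were locally isometric to a homogeneous space, which we may take simply connected. Its Killing fields would extend and integrate to an action of $\SU(3)$, with a closed isotropy group whose Lie algebra is $\Rr\xi$. So the two alternatives exclude each other.

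It remains to find a metric of positive curvature, and for this the usual argument for rational $\xi$ applies. No $\xi_j$ vanishes, so we can assume that $\xi_1\xi_2>0$. Shrink the bi-invariant metric of $\SU(3)$ along $K=\mathrm S(\U(2)\times\U(1))$. The resulting left invariant metric is right $K$-invariant and has non-negative curvature, and every plane of zero curvature at the identity contains either $i\diag(1,1,-2)$ or a $K$-conjugate of $i\diag(-2,1,1)$ (see \cite{Eschenburg,Ziller}). The inner product of $\xi$ with such a vector is a non-zero multiple of $\xi_3$ or of a convex combination of $\xi_1$ and $\xi_2$, so it does not vanish. Hence no plane of zero curvature is horizontal, and the local quotient has positive curvature by O'Neill's formula.
\end{proof}

\section{Free actions}
\label{sec:free}

We turn to complete manifolds. By a theorem of Singer \cite{Singer}, the universal cover of a complete locally homogeneous manifold is homogeneous. In view of Theorem \ref{thm:iso}, the objects to be classified are the following.

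\begin{definition}
Let $X=G/H$ be exceptional. A finite subgroup of $\N(X)$ is called \textbf{admissible} if it acts freely and preserves some $G$-invariant metric of positive curvature. An element is admissible if it generates an admissible group.
\end{definition}

In odd dimensions the condition on the metric is automatic, by Section \ref{subsec:normalizer}. There, a finite group is admissible if and only if none of its elements of prime order has a fixed point.

\subsection{Preliminaries on finite groups}

We call a subgroup of $\N(X)$ \textbf{toral} if it lies in a torus. The first lemma is standard (compare \cite{GS}).

\begin{lemma}
\label{lem:toral}
If $X$ has odd dimension, then every toral admissible group is cyclic.
\end{lemma}

\begin{proof}
In each case the rank of the isotropy group in $\N(X)$ is one less than the rank of $\N(X)$. So every maximal torus has a subtorus of codimension one with a fixed point, and an admissible subgroup injects into the quotient circle.
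\end{proof}

We write $V\cong\Zz_2^2$ for the normal subgroup of order four of the tetrahedral group $A_4\subset\SO(3)$.

\begin{lemma}
\label{lem:goursat}
Let $\Delta$ be a finite subgroup of a product $\mathcal K\times\SO(3)$, with projections $L\subset\mathcal K$ and $R\subset\SO(3)$. Assume that all involutions of $\Delta$ lie in $\SO(3)$ and that $R$ is not cyclic. Then $L$ has odd order. Moreover, either $\Delta=L\times R$, or $R=A_4$ and
\[ \Delta=\{(g,v\psi(g)):g\in L,\ v\in V\} \]
for a surjective homomorphism $\psi:L\to\Zz_3\subset A_4$.
\end{lemma}

\begin{proof}
Put $L_0=\Delta\cap\mathcal K$ and $R_0=\Delta\cap\SO(3)$, so that $\Delta$ is the fibered product of $L$ and $R$ over $L/L_0\cong R/R_0$. The group $L_0$ has odd order. An involution $h\in R$ lifts to an element $(g,h)\in\Delta$ of $2$-power order. Its square lies in $L_0$, so $(g,h)$ is an involution, and $g=1$. Thus $R_0$ contains all involutions of $R$. A non-cyclic finite subgroup of $\SO(3)$ is generated by its involutions, except for $A_4$, where they generate $V$. The lemma follows.
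\end{proof}

We will also use three classical facts (see, e.g., \cite{Robinson}):
\begin{itemize}
\item The irreducible complex representations of a finite supersolvable group, in particular of a $p$-group, are monomial.
\item A Sylow subgroup which is central in its normalizer has a normal complement (Burnside).
\item If all Sylow subgroups of $\Gamma$ are cyclic, then $\Gamma\cong\Lambda(n,m,r)$ with $r^m\equiv1\pmod n$ and $\gcd(n,m(r-1))=1$, and $\gen x$ is the commutator subgroup.
\end{itemize}

\subsection{The flag manifolds}

A point of a flag manifold is an ordered triple of mutually orthogonal points of a projective plane $\mathbb{KP}^2$. Here \emph{orthogonal} means at distance equal to the diameter, which we normalize to be $\pi/2$. In these terms $\N(X)=\mathrm{Isom}(\mathbb{KP}^2)\times S_3$.

\begin{prop}
\label{prop:flags}
The non-trivial admissible groups of a flag manifold are those generated by a transposition in $S_3$.
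\end{prop}

\begin{proof}
These groups are admissible. By Synge's theorem, any non-trivial admissible group is generated by an involution $(\phi,w)$. Suppose that $\phi\ne1$. Since $\chi(\mathbb{KP}^2)=3$ is odd, the involution $\phi$ has a fixed point, and it reverses some tangent vector there. So there is a closed geodesic $\gamma$, of length $\pi$, with $\phi(\gamma(t))=\gamma(-t)$. Then $\phi$ fixes the orthogonal points $\gamma(0)$ and $\gamma(\pi/2)$, and exchanges the orthogonal points $\gamma(\pm\pi/4)$. An orthogonal pair extends uniquely to an orthogonal triple. Hence $(\phi,w)$ has a fixed point, whether $w$ is trivial or a transposition.
\end{proof}

\section{The Berger spaces}
\label{sec:berger}

The two Berger spaces behave quite differently: the larger one only has cyclic quotients, while the smaller one has several non-abelian families. From now on $\zeta_n=e^{2\pi i/n}$ and $\omega=\zeta_3$.

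\subsection{Dimension thirteen}

\begin{theorem}
\label{thm:B13}
Up to conjugacy, the admissible groups of $B^{13}$ are the cyclic subgroups of $\PU(5)$ generated by $\diag(\zeta_m^{b_1},\dots,\zeta_m^{b_5})$, where $b_h+b_i-b_j-b_k$ is prime to $m$ for all distinct $h,i,j,k$. The orders $m$ which occur are exactly those prime to $6$.
\end{theorem}

\begin{proof}
The $(-1)$-eigenspace of complex conjugation has dimension $14$ in $\su(5)$ and dimension $7$ in the isotropy algebra, so $c_0$ reverses the orientation. By Synge's theorem, an admissible group $\Gamma$ therefore lies in $\PU(5)$. Comparing with a maximal torus of $\Sp(2)\cdot S^1$, we see that an element of $\PU(5)$ has a fixed point if and only if its eigenvalues can be ordered so that
\begin{equation}
\label{eq:B13}
\lambda_1\lambda_2=\lambda_3\lambda_4.
\end{equation}
This gives the stated condition for cyclic groups. If $m$ is prime to $6$, it is satisfied by $b=(0,0,0,1,2)$.

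Equation \eqref{eq:B13} can be satisfied if some eigenvalue has multiplicity four, or if two different eigenvalues are repeated. This covers all elements of order $2$, and all elements of order $3$ except those with eigenvalues proportional to $1,1,1,\omega,\bar\omega$. These also satisfy \eqref{eq:B13}. So $|\Gamma|$ is prime to $6$, and so is the order of its preimage $\tilde\Gamma\subset\SU(5)$.

We claim that a subgroup of $\Gamma$ whose preimage is supersolvable is cyclic. The irreducible constituents of $\Cc^5$ under this preimage have degree $1$ or $5$. In the first case the subgroup is toral, and Lemma \ref{lem:toral} applies. In the second case the representation is monomial, so some element permutes five independent lines cyclically. Its eigenvalues are proportional to the five fifth roots of unity. They satisfy \eqref{eq:B13}, so this case does not arise.

By the claim, all Sylow subgroups of $\Gamma$ are cyclic. Hence $\Gamma$ is metacyclic, $\tilde\Gamma$ is supersolvable, and the claim applies to $\Gamma$ itself.
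\end{proof}

\subsection{Dimension seven}

Here $\N(B^7)=\SO(5)$. An element with rotation angles $\alpha$ and $\beta$ has a fixed point if and only if it is conjugate into $\SO(3)$, that is, if and only if
\begin{equation}
\label{eq:B7}
\beta\equiv\pm2\alpha\quad\text{or}\quad\alpha\equiv\pm2\beta\pmod{2\pi}.
\end{equation}
In particular, the admissible involutions are the maps $-s_v$, where $s_v$ is the reflection in the hyperplane $v^\perp$. We use the standard inclusions $\U(2)\subset\SO(4)\subset\SO(5)$. We denote by $G_4\subset\U(2)$ the group $\{\chi(g)g\}$, where $g$ runs through the binary tetrahedral group and $\chi$ is a character of order three. The two choices of $\chi$ give conjugate groups. The group $G_4$ is isomorphic to $\SL_2(\Ff_3)$, and its elements of order three are complex reflections.

\begin{theorem}
\label{thm:B7}
Up to conjugacy, the admissible groups of $B^7$ are:
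\begin{enumerate}
\item[(B1)] the cyclic groups generated by a rotation with angles $2\pi a/m$ and $2\pi b/m$, where $(a^2-4b^2)(b^2-4a^2)$ is prime to $m$;
\item[(B2)] the non-cyclic subgroups of $\U(2)$ which act freely on $S^3$ and have order prime to $3$;
\item[(B3)] the groups $G_4\times\gen{\zeta_mI}\subset\U(2)$, with $m$ prime to $6$;
\item[(B4)] the groups $\{\diag(A,(\det A)B)\}$, where $A$ runs through a dihedral subgroup of $\mathrm O(2)$ of order $2n$ and $B$ through a cyclic subgroup of $\SO(3)$ of order $m$, with $n\ge3$ and $m$ odd and coprime.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that these groups are admissible. For (B1) this is \eqref{eq:B7}. In the other cases all involutions are of the form $-s_v$. In (B3) and (B4) an element of odd prime order has exactly one non-zero angle, so it does not satisfy \eqref{eq:B7}. A group in (B2) has dihedral image in $\PU(2)=\SO(3)$. So in a suitable basis it has a cyclic diagonal subgroup of index two, and the other elements exchange the coordinate axes. A subgroup of odd prime order $p$ is invariant under this exchange, so its elements have $\beta=\pm\alpha$. Since $p\ne3$, they do not satisfy \eqref{eq:B7}.

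Now let $\Gamma$ be admissible. We distinguish two cases.

\smallskip
\emph{Case 1: $\Gamma$ has at most one involution.} We claim that $\Gamma$ fixes a non-zero vector. If $|\Gamma|$ is odd, this holds because its non-trivial irreducible real representations have even dimension. Otherwise the involution $-s_v$ is central, and every element sends $v$ to $\pm v$. If some element sends $v$ to $-v$, then so does an element $\gamma$ of $2$-power order. But $\gamma\in\SO(5)$ fixes a non-zero vector. This vector is also fixed by $-s_v\in\gen\gamma$, so it is a multiple of $v$, a contradiction. Hence $\Gamma$ fixes $v$.

So $\Gamma\subset\SO(4)$, and its only possible involution is $-I_4$. Let $\Delta$ be its image in $\SO(4)/\{\pm I_4\}=\SO(3)\times\SO(3)$. An involution with two non-trivial components lifts only to non-central involutions of $\SO(4)$, so it does not belong to $\Delta$. It follows that all involutions of $\Delta$ lie in the same factor. By Lemma \ref{lem:goursat}, and since subgroups of $\SO(3)$ of odd order are cyclic, one of the projections of $\Delta$ is cyclic. After a conjugation in $\mathrm S(\mathrm O(4)\times\mathrm O(1))$ we then have $\Gamma\subset\U(2)$.

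If $\Gamma$ is abelian, it is toral, hence of type (B1). So assume that it is not; then its image in $\PU(2)$ is not cyclic. If $\Gamma$ acts freely on $S^3$, an element of order three would have angles $\pm2\pi/3$ and would satisfy \eqref{eq:B7}. So $\Gamma$ is of type (B2).

Otherwise $\Gamma$ contains a complex reflection $s$ of prime order $p$, and $p$ is odd. No element of $\Gamma$ exchanges the eigenlines of $s$, since this would produce a toral $\Zz_p^2$. So the image of $s$ is not conjugate to its inverse in the image of $\Gamma$. Among the non-cyclic finite subgroups of $\SO(3)$, this is possible only in $A_4$, with $p=3$. The commutator subgroup of $\Gamma$ is then the quaternion group $Q_8\subset\SU(2)$, and $\Gamma=Q_8\gen sZ$, where $Z$ consists of the scalars in $\Gamma$. By Lemma \ref{lem:toral}, $|Z|$ is divisible neither by $3$ nor by $4$. Since $Q_8\gen s$ is conjugate to $G_4$, we obtain (B3).

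\smallskip
\emph{Case 2: $\Gamma$ has several involutions.} The reflections $s_v$ with $-s_v\in\Gamma$ generate a finite reflection group, contained in $\pm\Gamma$. No two distinct reflections in it commute, because their product would be an involution of $\Gamma$ which is not admissible. So its Coxeter graph is complete. As this graph is also a forest, the group is dihedral of order $2n$, with $n\ge3$ odd. Thus the vectors $v$ span a $\Gamma$-invariant plane $U$. The involutions of $\Gamma$ generate a dihedral group $\Gamma_1$, which acts on $U^\perp$ by $\pm1$ and in which they are all conjugate.

It follows that $\Gamma=\Gamma_1C$, where $C$ is the centralizer of one involution $-s_v$. By Case 1, $C$ fixes $v$. Hence $C=\gen{-s_v}\times C_0$, where $C_0$ acts trivially on $U$. The group $C_0\subset\SO(U^\perp)$ has no involution, so it is cyclic of odd order $m$. Lemma \ref{lem:toral} gives $\gcd(m,n)=1$, and we obtain (B4).
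\end{proof}

\section{The Aloff--Wallach spaces}
\label{sec:AW}

This is the case with the most quotients. We first find the admissible involutions and the possible Sylow subgroups, and we then reconstruct the groups from them.

\subsection{Fixed points}

Let $T\subset\SU(3)$ be the diagonal torus. The isotropy group $H$ of $W_{k,l}$ is the kernel of the character $\chi(t)=t_1^lt_2^{-k}$ of $T$. We let $(g,z)\in\SU(3)\times S^1$ act by $xH\mapsto gxt^{-1}H$, where $\chi(t)=z$. This gives an effective action of
\[ \G:=(\SU(3)\times S^1)/\{(\lambda I,\lambda^{l-k}):\lambda^3=1\}. \]
We write $[g,z]$ for its elements and $S$ for the image of $\SU(3)$, and we abbreviate $[g,1]$ to $g$. The notation $k\equiv l$ will always mean congruence modulo $3$. If $k\equiv l$, then $\G=\PU(3)\times S^1$; otherwise $\G\cong\U(3)$.

Let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $g$. Then $[g,z]$ has a fixed point if and only if $z=\lambda_i^l\lambda_j^{-k}$ for some $i\ne j$. Applying this to all powers, we see that an element $[g,z]$ of finite order $m$ is admissible if and only if
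\begin{equation}
\label{eq:star}
z^{-1}\lambda_i^l\lambda_j^{-k}\ \text{ is a primitive $m$-th root of unity for all } i\ne j.
\end{equation}

Let $\A=\PU(3)\rtimes\gen c$ be the group of unitary and antiunitary operators of $\Cc^3$ modulo scalars, where $c$ is complex conjugation. On $W_{1,1}$ we let $c$ act by
\[
c(xH):=\bar xJH,\qquad J=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&1\end{pmatrix}.
\]
This map is an involution, since $J^2\in H$, and it commutes with the right translations by $\SU(2)$. Hence
\[ \N(W_{1,1})=\A\times\SO(3), \]
and $\G=\PU(3)\times S^1$ is embedded by means of a circle in $\SO(3)$.

\begin{lemma}
\label{lem:involutions}
\begin{enumerate}
\item[(i)] The only admissible involution in $\G$ is $[I,-1]$. In particular, an admissible subgroup of $S$ has odd order.
\item[(ii)] If $(k,l)\ne(1,1)$, then every admissible group lies in $\G$.
\item[(iii)] The admissible involutions of $W_{1,1}$ are those in $\SO(3)$ and the conjugates of $(c,1)$.
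\end{enumerate}
\end{lemma}

\begin{proof}
(i) An involution of $\G$ lifts to an involution $(g,z)$ of $\SU(3)\times S^1$. If $g\ne I$, its eigenvalues are $-1,-1,1$, and the numbers $\lambda_i^l\lambda_j^{-k}$ are $(-1)^k$, $(-1)^l$ and $(-1)^{k+l}$. Both signs occur, so $[g,z]$ has a fixed point.

For the other two parts, note that if the square of an antiunitary operator of $\Cc^3$ is a scalar, then this scalar is $\pm1$, and it is $1$ because the dimension is odd. So all involutions of $\A$ outside $\PU(3)$ are conjugate to $c$.

(ii) We have $\N(W_{k,l})=\G\rtimes\gen{c_0}$, and $c_0$ inverts $S^1$. If an admissible group is not contained in $\G$, it contains an element $\gamma=[g,z]c_0$ of $2$-power order. Then $\gamma^2=[g\bar g,1]$ lies in $S$, so $\gamma^2=1$ by (i). Hence $\gamma$ induces on $F^6$ a conjugate of $c$, and so preserves a fiber of the circle bundle $W_{k,l}\to F^6$. It reverses the orientation of this circle, so it has a fixed point.

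(iii) An involution of $\PU(3)\times\SO(3)$ is conjugate into $\G$, where (i) applies. Any other involution is conjugate to $(c,h)$ with $h^2=1$. If $h\ne1$, it is conjugate to $c_0$, which fixes the base point. A fixed point of $(c,1)$ would give $x^{\mathsf T}x\in JH$, but $JH$ contains no symmetric matrix.
\end{proof}

\subsection{The list of groups}

Let $D=\diag(1,\omega,\omega^2)$ and let $P$ be the permutation matrix which acts on $T$, by conjugation, as
\[ \rho(t_1,t_2,t_3)=(t_2,t_3,t_1). \]
The commutator of $D$ and $P$ is a non-trivial scalar. So they act irreducibly on $\Cc^3$, and they generate a subgroup $E\cong\Zz_3^2$ of $\PU(3)$. Every non-trivial element of $E$ has eigenvalues $1,\omega,\omega^2$. This is the group used in \cite{GS}.

\begin{lemma}
\label{lem:normalizer}
The normalizer $N(E)$ of $E$ in $\A$ satisfies $N(E)/E\cong\GL_2(\Ff_3)$, by means of its action on $E$. The elements of $\PU(3)$ correspond to $\SL_2(\Ff_3)$.
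\end{lemma}

\begin{proof}
An element of $N(E)$ is linear if and only if it fixes the commutator of $D$ and $P$, that is, if and only if it acts on $E$ with determinant one. If it acts trivially on $E$, it multiplies the matrices $D$ and $P$ by cube roots of unity. After multiplication by an element of $E$ it commutes with both, and so it is a scalar. Finally, $\diag(1,1,\omega)$ acts on $E$ as a transvection, the Fourier matrix $(\omega^{ij}/\sqrt3)$ exchanges $\gen D$ and $\gen P$, and $c$ acts as a reflection. These generate $\GL_2(\Ff_3)$.
\end{proof}

We fix an element $\Theta\in N(E)$ of order $8$. It acts on $E$ as a generator of $\Ff_9^\times$ acts on $\Ff_9$, so it has determinant $-1$ and is antilinear. We also set
\begin{align}
u_n&=\diag(\zeta_n,\zeta_n^{-1},1), &&\gcd(n,kl(k+l))=1,\label{eq:u}\\
x_{n,s}&=\diag(\zeta_n,\zeta_n^s,\zeta_n^{s^2}), &&n\mid s^2+s+1,\quad \gcd(n,3(k^2+kl+l^2))=1,\label{eq:x}
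\end{align}
where $n=1$ is allowed, and
\[ g_\mu=\begin{pmatrix}0&\mu&0\\ \mu&0&0\\0&0&-\mu^{-2}\end{pmatrix},\qquad \mu\in S^1. \]
In the next statement $t\in T$, the matrix $A\in\SU(3)$ is real, and $z\in S^1$ is a root of unity of order $q$.

\begin{theorem}
\label{thm:AW}
Up to conjugacy, the admissible groups of $W_{k,l}$ are the following. First, the groups $K\rtimes\gen y$, where $y$ has finite order prime to $|K|$, given by the table:
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|l|}\hline
 & {\rm space} & $K$ & $y$ & {\rm condition}\\ \hline
{\rm(W1)} & {\rm any} & $1$ & $[t,z]$ & $y$ {\rm satisfies} \eqref{eq:star}\\
{\rm(W2)} & {\rm any} & $\gen{u_n}$ & $[g_\mu,z]$ & $y$ {\rm satisfies} \eqref{eq:star}\\
{\rm(W3)} & {\rm any} & $\gen{x_{n,s}}$ & $[P,z]$ & $9\mid q${\rm, or} $3\nmid q$ {\rm and} $k\equiv l$\\ \hline
{\rm(W4)} & $k\equiv l$ & $\gen{x_{n,s}}E$ & $(1,z)$ & {\rm none}\\
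{\rm(W5)} & $k\equiv l$ & $E$ & $(\Theta^{8/e},z)$ & $e\in\{2,4\}$, $2e\mid q$\\ \hline
{\rm(W6)} & $W_{1,1}$ & $E$ & $(\Theta,z)$ & $16\mid q$\\
{\rm(W7)} & $W_{1,1}$ & $1$ & $(Ac,z)$ & $q\not\equiv2\ (4)$, $y^2$ {\rm satisfies} \eqref{eq:star}\\
{\rm(W8)} & $W_{1,1}$ & $\gen t$ & $(c,z)$ & $q\not\equiv2\ (4)$, $t$ {\rm satisfies} \eqref{eq:star}\\
{\rm(W9)} & $W_{1,1}$ & $\gen{x_{n,s}}$ & $(Pc,z)$ & $q\not\equiv2\ (4)$, $q\not\equiv\pm3\ (9)$\\
{\rm(W10)} & $W_{1,1}$ & $\gen{x_{n,s}}E$ & $(c,z)$ & $q\not\equiv2\ (4)$\\ \hline
\end{tabular}
\end{center}
Second, for $W_{1,1}$, the following subgroups of $\PU(3)\times\SO(3)$:
\begin{enumerate}
\item[(W11)] $L\times R$, where $R\subset\SO(3)$ is finite and not cyclic, $\gcd(|L|,|R|)=1$, and $L$ is $\gen{x_{n,s},P}$, or $\gen{x_{n,s}}E$, or $\gen t$ with $t$ satisfying \eqref{eq:star};
\item[(W12)] $V\rtimes\gen{(t,h)}$, where $h\in A_4$ has order three, and $t\in\PU(3)$ satisfies \eqref{eq:star} and has order divisible by $9$.
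\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. We start with the easy direction.

\begin{lemma}
\label{lem:converse}
The groups in Theorem \ref{thm:AW} are admissible. Moreover, the conditions in the last column of the table, and the conditions that $n$ be prime to $kl(k+l)$ in \eqref{eq:u} and to $k^2+kl+l^2$ in \eqref{eq:x}, are necessary for this.
\end{lemma}

\begin{proof}
For $u_n$ the numbers in \eqref{eq:star} are $\zeta_n^{\pm k}$, $\zeta_n^{\pm l}$ and $\zeta_n^{\pm(k+l)}$. For $x_{n,s}$ their exponents are $l-ks$ and $l-ks^2$, up to units modulo $n$, and
\[ (l-ks)(l-ks^2)\equiv k^2+kl+l^2\pmod n. \]
This accounts for the conditions on $n$.

If $g$ has eigenvalues $1,\omega,\omega^2$, then the numbers $\lambda_i^l\lambda_j^{-k}$ are $\omega^{\pm1}$ when $k\equiv l$. When $k\not\equiv l$ they are all three cube roots of unity, as one sees by multiplying the eigenvalues by $\omega$. So for such $g$, and for $z^3=1$,
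\begin{equation}
\label{eq:three}
[g,z]\text{ is admissible}\iff k\equiv l\text{ and }z=1.
\end{equation}
In particular $E$ is admissible when $k\equiv l$.

In the rows (W3)--(W6) and (W8)--(W10), the elements of $\gen y$ of prime order $p\ge5$ lie in $S^1$. Those of order $3$ and $2$ are admissible exactly under the stated conditions on $q$, by \eqref{eq:three} and Lemma \ref{lem:involutions}. In (W7), assume that $y^2$ is admissible. If it has even order, then $4\mid q$ by Lemma \ref{lem:involutions}, and $y$ is admissible. If it has odd order $j$, then the involution $y^j$ is admissible if and only if $z^j=1$, that is, if and only if $q$ is odd.

By the coprimality assumptions, every element of prime order of a group in the table is conjugate to one of those just examined. The same argument applies to (W11), since $\SO(3)$ acts freely. In (W12) an element of prime order lies in $V$ or is conjugate into $\gen t\times1$.
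\end{proof}

\subsection{Sylow subgroups}

Put $\hat\G=\A\times S^1$ if $(k,l)=(1,1)$, and $\hat\G=\G$ otherwise. In both cases $S^1$ is central in $\hat\G$ and is the kernel of the projection $\pi:\hat\G\to\A$. Also, $\hat\G/S$ is abelian. So by Lemma \ref{lem:involutions}, the commutator subgroup of an admissible subgroup of $\hat\G$ lies in $S$ and has odd order.

\begin{prop}
\label{prop:sylow}
Let $\Sigma\subset\hat\G$ be an admissible $p$-group. Then either $\Sigma$ is cyclic, or $p=3$, $k\equiv l$ and $\Sigma$ is conjugate to $E$.
\end{prop}

\begin{proof}
If $p=2$, then $\Sigma$ is abelian, because its commutator subgroup has odd order. By Lemma \ref{lem:involutions}, the product of two distinct commuting admissible involutions of $\hat\G$ is never admissible. So $\Sigma$ is cyclic.

If $p$ is odd, then $\Sigma\subset\G$ is the image of a $p$-subgroup of $\SU(3)\times S^1$. If the projection of the latter to $\SU(3)$ is abelian, then $\Sigma$ is toral, hence cyclic. Otherwise $p=3$, and the projection is irreducible and monomial. After a conjugation, $\Sigma$ is generated by a diagonal subgroup $\Sigma_0$ of index three and by an element $[tP,z]$. Conjugating by $T$, we can arrange that $t=I$.

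The group $\pi(\Sigma_0)$ is cyclic by Lemma \ref{lem:toral}, and it is not trivial, since the projection is not abelian. The automorphism $\rho$ acts on it as multiplication by a root of $r^2+r+1$. This polynomial has no root modulo $9$, and only the root $1$ modulo $3$. Since the diagonal elements of $\PU(3)$ fixed by $\rho$ form the group $\gen D$, we get $\pi(\Sigma_0)=\gen D$ and $\pi(\Sigma)=E$.

Being a non-cyclic $3$-group, $\Sigma$ contains a copy of $\Zz_3^2$, hence an element of order three outside $S^1$. If $\Sigma\cap S^1$ were not trivial, we would obtain a toral $\Zz_3^2$. So $\pi$ maps $\Sigma$ isomorphically onto $E$. Then $\Sigma$ is abelian but not toral, which is impossible in $\U(3)$. Hence $k\equiv l$, and \eqref{eq:three} shows that $\Sigma=E$.
\end{proof}

\subsection{Groups with cyclic Sylow subgroups}

\begin{prop}
\label{prop:metacyclic}
An admissible group $\Gamma\subset\hat\G$ whose Sylow subgroups are all cyclic is conjugate to a group of type (W1)--(W3) or (W7)--(W9).
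\end{prop}

\begin{proof}
By Lemma \ref{lem:converse}, we only have to bring the generators into the required form. A cyclic subgroup of $\G$ is of type (W1). An antiunitary operator is determined up to unitary conjugacy by the eigenvalues of its square \cite{Wigner}. On $\Cc^3$ these have the form $1,\lambda,\bar\lambda$, so the operator is conjugate to $Ac$ for a real rotation $A$. Hence the other cyclic groups are of type (W7).

Now let $\Gamma=\Lambda(n,m,r)$, with $n>1$ and $\gcd(n,m(r-1))=1$. Then $x\in S$, the number $n$ is odd, and $y$ does not commute with $x$. We claim that the eigenvalues of $x$ are distinct. For $W_{1,1}$ this follows from \eqref{eq:star}. In the other cases $\pi(y)$ is linear and permutes the eigenspaces of $x$. If there were fewer than three, it would preserve each of them, and $y$ would commute with $x$.

So we may assume that $x$ is diagonal, and then $\pi(y)$ permutes the coordinate lines. Thus $y$ acts on $T$ by $w=\pm\sigma$, where $\sigma\in S_3$. The minus sign denotes inversion, and it occurs exactly when $\pi(y)$ is antilinear. We have $w\ne1$. If $w^2=1$, then $r\equiv-1\pmod n$, and $\gen x$ is generated by $x^2=x\,w(x)^{-1}$. Up to a permutation of the coordinates, there are four cases.
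\begin{itemize}
\item $w=(12)$. Then $x\,w(x)^{-1}$ has the form $\diag(\lambda,\lambda^{-1},1)$, so $\gen x=\gen{u_n}$. A conjugation by $T$ brings $y$ into the form $[g_\mu,z]$. This is (W2).
\item $w=-(12)$. Then $x\,w(x)^{-1}$ has a repeated eigenvalue, which is impossible.
\item $w=-1$. The map $t\mapsto t\,w(t)^{-1}$ sends $T$ onto itself, so a conjugation by $T$ gives $y=(c,z)$. This is (W8).
\item $w=\pm\rho$. In the same way we get $y=[P,z]$ or $y=(Pc,z)$. Since $3\mid m$, we have $3\nmid n$, and $x$ has a unique lift of order $n$ to $T$. It satisfies $\rho(x)=x^s$ with $s=\pm r$, and it has determinant one. So $\gen x=\gen{x_{n,s}}$, and we obtain (W3) or (W9).\qedhere
\end{itemize}
\end{proof}

\subsection{Groups containing \texorpdfstring{$E$}{E}}

\begin{prop}
\label{prop:E}
Let $k\equiv l$. An admissible group $\Gamma\subset\hat\G$ with Sylow $3$-subgroup $E$ is conjugate to a group of type (W4)--(W6) or (W10).
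\end{prop}

\begin{proof}
Since the commutator subgroup has odd order, $\Gamma$ has a normal subgroup $\Gamma_1$ of odd order whose index is a power of $2$. The normalizer of $E$ in $\Gamma_1$ acts on $E$ through a subgroup of $\GL_2(\Ff_3)$ of order prime to $6$, hence trivially. By Burnside's theorem, $\Gamma_1=\Gamma_2\rtimes E$, where $\Gamma_2$ is normal in $\Gamma$ and has order prime to $6$. The group $\Gamma_2$ lifts to $\SU(3)\times S^1$ and has no irreducible representation of degree $2$ or $3$. So it is toral, hence cyclic.

As the orders of $\Gamma_2$ and $E$ are coprime, $\Gamma_2=\gen x\times Z$, where $\gen x=[\Gamma_2,E]\subset S$ and $Z$ centralizes $E$. By Lemma \ref{lem:normalizer}, $Z\subset S^1$. By the Frattini argument, some Sylow $2$-subgroup of $\Gamma$ normalizes $E$. It is cyclic, so together with $Z$ it generates a cyclic group $\gen y$. We arrive at
\[ \Gamma=(\gen xE)\rtimes\gen y,\qquad y=(\theta,z), \]
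where $\theta\in N(E)$ has $2$-power order. If $n$ is the order of $x$, then the order of $y$ is prime to $3n$.

Suppose first that $n=1$. An element of $2$-power order in $\GL_2(\Ff_3)$ is semisimple, so it is either a reflection or conjugate into $\Ff_9^\times$. By Lemma \ref{lem:normalizer} and Sylow's theorem, $\gen\theta$ is conjugate in $N(E)$ to $\gen c$ or to a subgroup of $\gen\Theta$. Since $c$ and $\Theta$ are antilinear, the conjugating element can be taken in $\PU(3)$. Changing the generator $y$, we obtain (W4), (W5), (W6) or (W10).

Now suppose that $n>1$. The irreducible group $E$ permutes the eigenspaces of $x$, so there are three of them, and a subgroup of order three of $E$ preserves each one. After a conjugation in $N(E)\cap\PU(3)$ this subgroup is $\gen D$. Then $x$ is diagonal and $\gen x$ is normalized by $P$, so $\gen x=\gen{x_{n,s}}$ as before.

The element $\theta$ acts on $T$ by some $w=\pm\sigma$. The automorphism group of $\gen x$ is abelian, and $\rho$ acts non-trivially on $\gen x$. So the commutator of $w$ and $\rho$ is not $\rho^{\pm1}$, which means that $\sigma$ is not a transposition. As $w$ has $2$-power order, $w=\pm1$. Let $N_0$ be the group of diagonal elements of $N(E)\cap\PU(3)$. It acts trivially on $\gen D$ and on $E/\gen D$, so it is a $3$-group, by Lemma \ref{lem:normalizer}. We have shown that $\theta\in N_0\rtimes\gen c$. Hence $\theta$ is trivial or is conjugate to $c$ under $N_0$. Since $N_0$ centralizes $x$, we obtain (W4) or (W10).
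\end{proof}

\subsection{The remaining groups}

\begin{proof}[Proof of Theorem \ref{thm:AW}]
By Lemma \ref{lem:converse} the listed groups are admissible. By Lemma \ref{lem:involutions}(ii) and Propositions \ref{prop:sylow}, \ref{prop:metacyclic} and \ref{prop:E}, it remains to consider an admissible group $\Gamma\subset\A\times\SO(3)$ of $W_{1,1}$ which is not conjugate into $\hat\G$. This means that its projection $R$ to $\SO(3)$ is not cyclic.

Suppose that $\Gamma$ contains a conjugate $\tau$ of $(c,1)$. Then it contains no involution of $\SO(3)$, because the product with $\tau$ would not be admissible. So $\Gamma\cap(\PU(3)\times\SO(3))$ has odd order. But this group projects onto $R$, which has even order. We conclude that all involutions of $\Gamma$ lie in $\SO(3)$, and Lemma \ref{lem:goursat} applies. In particular, the other projection $L$ has odd order and lies in $\PU(3)$.

The admissible subgroups of $\PU(3)$ have odd order, so they are the groups of type (W1), (W3) and (W4) with $z=1$. These are the three kinds of groups $L$ in (W11). If $\Gamma=L\times R$, then $L$ is one of them, and $\gcd(|L|,|R|)=1$ by Lemma \ref{lem:toral}. So $\Gamma$ is of type (W11).

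Otherwise $\Gamma$ is determined by a surjection $\psi:L\to\Zz_3\subset A_4$. If $g\in L$ has order three, then both $\omega$ and $\bar\omega$ are ratios of its eigenvalues. So $(g,\psi(g))$ has a fixed point unless $\psi(g)=1$. Thus $\psi$ kills all elements of prime order, and it follows that $L$ is itself admissible. The groups $\gen{x_{n,s},P}$ and $\gen{x_{n,s}}E$ are generated by elements of order three, so they cannot occur. Hence $L$ is cyclic, of order divisible by $9$, and $\Gamma$ is of type (W12).
\end{proof}

\section{Global classification}
\label{sec:global}

We can now prove the results on complete manifolds stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:global}]
The universal cover $X$ is homogeneous by \cite{Singer}, hence compact, and $M=X/\Gamma$ for a finite group of isometries acting freely. If $X$ is not exceptional, then $\Gamma$ preserves a rank one symmetric metric, by Theorem \ref{thm:iso}. If $X$ is exceptional, then $\Gamma$ is admissible, by the same theorem. Conjugating $\Gamma$ in $\N(X)$ only replaces the invariant metric by an isometric invariant metric. So the result follows from Proposition \ref{prop:flags} and Theorems \ref{thm:B13}, \ref{thm:B7} and \ref{thm:AW}. The converse holds by the definition of an admissible group.
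\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
In even dimensions the fundamental group has order at most two, by Synge's theorem. Spheres give spherical space form groups, and cyclic groups are of this kind. So are the groups (B2) and the groups (B3), which are isomorphic to $\SL_2(\Ff_3)\times\Zz_m$ with $m$ prime to $6$. The groups (B4) are of type (a).

For the Aloff--Wallach spaces, (W1) and (W7) are cyclic, (W2) and (W8) are of type (a), (W3) is of type (b) and (W9) is of type (c). The groups (W4) and (W10) are semidirect products of the cyclic groups $\gen{x_{n,s},D}$ and $\gen{P,y}$. The generator $Py$ of the second acts on $x_{n,s}$ and on $D$ by the exponents $s$ and $1$ in (W4), and by $-s$ and $-1$ in (W10). So these groups are of types (b) and (c). Finally, (W5) and (W6) are of type (d), (W12) is of type (e) and (W11) is of type (f).

Conversely, we realize each group on $W_{1,1}$. Note that $u_n$ satisfies \eqref{eq:star} there for every odd $n$.
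\begin{enumerate}
\item[(a)] Use (W8) with $t=u_n$. Take $q=m$ if $4\mid m$, and $q=m/2$ otherwise.
\item[(b)] Take $q=m$ if $9\mid m$, and $q=m/3$ otherwise. If $3\nmid n$, use (W3) with $x_{n,r}$. If $3\mid n$, then $9$ divides neither $n$ nor $m$; use (W4) with $x_{n/3,r}$.
\item[(c)] Take $q$ as in (b), divided by $2$ if $4\nmid m$. Use (W9) with $x_{n,-r}$ if $3\nmid n$, and (W10) with $x_{n/3,-r}$ if $3\mid n$.
\item[(d)] The image of $\Zz_m$ in $\GL_2(\Ff_3)$ is a cyclic $2$-group. If it is trivial or generated by a reflection, use (W4) or (W10) with $n=1$. Otherwise it is conjugate to the subgroup of order $e\in\{2,4,8\}$ of $\Ff_9^\times$. The hypothesis says that $2e\mid m$, so we can use (W5) or (W6) with $q=m$.
\item[(e)] Use (W12) with $t=u_m$.
\item[(f)] Use (W11).\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chern}]
Spherical space form groups contain no $\Zz_p^2$, and neither do the groups (B4). So (i) follows from Proposition \ref{prop:sylow} and from the description of (W11) and (W12).

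For (ii), the groups of types (a), (b), (c), (d) and (e) have cyclic subgroups of index $2$, $3$, $6$, $9$ and $4$, respectively. The groups (B2) and (B3) have cyclic subgroups of index $2$ and $4$. In type (f), if $R$ is dihedral there is one of index at most $6$. If $R$ is $A_4$, $S_4$ or $A_5$, then $3\nmid|L|$, so $L$ is cyclic and there is one of index $4$, $6$ or $12$. The group $A_5$ shows that the bound is sharp.
\end{proof}

\section{An Example: the affine group of \texorpdfstring{$\Ff_7$}{F7}}
\label{sec:example}

We finish by working out a small member of the family (W9), in order to illustrate the role of the antilinear isometries. We use the description of $W_{1,1}$ by orthonormal pairs from Example \ref{ex:intro}, in which
\[ c[v,w]=[\bar w,-\bar v]. \]
The freeness of $c$ can be seen directly: the equations $\bar w=\lambda v$ and $-\bar v=\lambda w$, with $|\lambda|=1$, imply that $w=-w$.

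Let $\Gamma$ be generated by $x=\diag(\zeta_7,\zeta_7^2,\zeta_7^4)$ and by $y=Pc$. Then $y$ has order six and $yxy^{-1}=x^{-2}$. Since $-2$ is a primitive root modulo $7$, the group $\Gamma$ is the group of affine transformations of $\Ff_7$, of order $42$. Its subgroups of prime order are conjugate to $\gen x$, $\gen P$ or $\gen c$. The matrices $x$ and $P$ have distinct eigenvalues, so $\Gamma$ acts freely, and $W_{1,1}/\Gamma$ is a closed manifold of positive curvature.

The group $\Gamma$ has non-central involutions, so it is not a spherical space form group, and it is not a subgroup of $\SO(3)$ either. In fact, it determines the universal cover:

\begin{prop}
A complete locally homogeneous manifold of positive curvature whose fundamental group is the affine group of $\Ff_7$ is covered by $W_{1,1}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:global} and Lemma \ref{lem:involutions}, non-central involutions occur only for $W_{1,1}$ and in the family (B4). A group in (B4) has a cyclic subgroup of index two, and the affine group of $\Ff_7$ does not.
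\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} S.~Aloff and N.~Wallach, \emph{An infinite family of distinct 7-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. \textbf{81} (1975), 93--97.

\bibitem{Bazaikin} Ya.~V. Bazaikin, \emph{A manifold with positive sectional curvature and fundamental group $\Zz_3\oplus\Zz_3$}, Siberian Math. J. \textbf{40} (1999), 834--836.

\bibitem{BB} L.~B\'erard-Bergery, \emph{Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive}, J. Math. Pures Appl. \textbf{55} (1976), 47--67.

\bibitem{Berger} M.~Berger, \emph{Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa \textbf{15} (1961), 179--246.

\bibitem{CF} M.~Crainic and R.~L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

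\bibitem{Eschenburg} J.-H. Eschenburg, \emph{Freie isometrische Aktionen auf kompakten Lie-Gruppen mit positiv gekr\"ummten Orbitr\"aumen}, Schriftenreihe Math. Inst. Univ. M\"unster \textbf{32}, 1984.

\bibitem{GS} K.~Grove and K.~Shankar, \emph{Rank two fundamental groups of positively curved manifolds}, J. Geom. Anal. \textbf{10} (2000), 679--682.

\bibitem{GSZ} K.~Grove, K.~Shankar, and W.~Ziller, \emph{Symmetries of Eschenburg spaces and the Chern problem}, Asian J. Math. \textbf{10} (2006), 647--661.

\bibitem{KS} E.~Khalili Samani, \emph{Obstructions to free actions on Bazaikin spaces}, arXiv:1905.11770.

\bibitem{Kowalski} O.~Kowalski, \emph{Counter-example to the ``second Singer's theorem''}, Ann. Global Anal. Geom. \textbf{8} (1990), 211--214.

\bibitem{Robinson} D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{Shankar:Chern} K.~Shankar, \emph{On the fundamental groups of positively curved manifolds}, J. Differential Geom. \textbf{49} (1998), 179--182.

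\bibitem{Shankar:Iso} K.~Shankar, \emph{Isometry groups of homogeneous spaces with positive sectional curvature}, Differential Geom. Appl. \textbf{14} (2001), 57--78.

\bibitem{Singer} I.~M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. \textbf{13} (1960), 685--697.

\bibitem{Spiro} A.~Spiro, \emph{A remark on locally homogeneous Riemannian spaces}, Results Math. \textbf{24} (1993), 318--325.

\bibitem{Tricerri} F.~Tricerri, \emph{Locally homogeneous Riemannian manifolds}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{50} (1992), 411--426.

\bibitem{Wallach} N.~Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. \textbf{96} (1972), 277--295.

\bibitem{Wigner} E.~P. Wigner, \emph{Normal form of antiunitary operators}, J. Math. Phys. \textbf{1} (1960), 409--413.

\bibitem{WZ} B.~Wilking and W.~Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. \textbf{738} (2018), 313--328.

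\bibitem{Wolf} J.~A. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea Publishing, 2011.

\bibitem{Ziller} W.~Ziller, \emph{Examples of Riemannian manifolds with non-negative sectional curvature}, Surveys in Differential Geometry, vol.~11, International Press, 2007, pp.~63--102.

\end{thebibliography}

\end{document}
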